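\documentclass[11pt, letterpaper]{amsart}
\usepackage{fullpage,amsfonts,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\row}{\mathrm{row}}
\newcommand{\col}{\mathrm{col}}
\newcommand{\Std}{\mathrm{Std}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}

\begin{document}
\title{A short proof of the basis theorem for the unipotent Specht modules of $\GL_n(\FF_q)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Andrews recently gave an explicit basis of the unipotent Specht module $S^\lambda$ of $\GL_n(\FF_q)$, built by recursion over horizontal strips. We give a short elementary proof of his theorem. Each of his vectors is a translate of a single Fourier sum $\Omega_Ix_s$, where $s$ is a standard tableau. These sums are independent because their leading terms lie on different Bruhat cells, and they span because a Garnir relation prevents a nonstandard cell from being a leading cell. The proof uses no character theory of $\GL_n(\FF_q)$, and it works at once over every field containing a nontrivial $p$th root of unity, where $p$ is the characteristic of $\FF_q$.
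\end{abstract}
\maketitle

\section{Introduction}

The standard basis theorem for the Specht modules of the symmetric group has a familiar proof in two halves~\cite[\S\S7--8]{James78}. The standard polytabloids are independent because their leading tabloids are distinct, and they span because of the Garnir relations. Neither half depends on the field.

The group $G=\GL_n(\FF_q)$ has analogous modules $S^\lambda$, $\lambda\vdash n$, introduced by James~\cite{James84} and described in terms of tableaux by Andrews~\cite{An18}. Here a basis is harder to write down. Dipper and James~\cite{DJ} asked for one organized by standard tableaux, and their problem was solved for James's two-part partitions in~\cite{BDJL,Guo}. For arbitrary $\lambda$, Andrews~\cite{An26} defined a set $B(\lambda)$ of elements of the group algebra and a vector $x_{T_\lambda}$, and proved that the vectors $\beta x_{T_\lambda}$, $\beta\in B(\lambda)$, are a basis of $S^\lambda$.

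His proof restricts the complex module $S^\lambda$ to the mirabolic subgroup and decomposes the resulting layers into irreducible modules, using the character theory of Green and Zelevinsky. It then locates certain vectors relative to this decomposition, by a nonvanishing theorem, a triangularity theorem, and a computation of the diagonal component~\cite[Sections~4--11]{An26}. The passage to other fields is a further argument, which relies on James's theorem~\cite{James86} that the dimension of his Specht module is independent of the characteristic.

\medskip
\noindent\textbf{Results.} We show that the two halves of the classical proof suffice for Andrews's theorem, over all of these fields (Theorem~\ref{thmmain}). The starting point is that the recursion collapses. The Fourier sums that occur in an element of $B(\lambda)$ can be moved past the permutation matrices, and their product is one sum $\Omega_I$ over the whole unitriangular group $U$. So the vectors in question are
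\[
g\,\Omega_I\,x_s,
\]
where $s$ is a standard tableau, $I$ is a set of ascents of $s$, and $g$ is a coset representative (Lemma~\ref{lemclosed}). The theorem then says that, for fixed $I$, the vectors $\Omega_Ix_s$ are a basis of an eigenspace of $U$. An eigenvector of $U$ has just one free coefficient on each Bruhat cell, so cells can take the place of tabloids.

We never decompose a module into irreducible summands. Apart from linear algebra, the proof needs only the Bruhat decomposition and Fourier analysis on the additive group $\FF_q^m$.

\medskip
\noindent\textbf{Relation to earlier work.} The basis and the theorem are due to Andrews~\cite[Theorems~1, 7, and~8]{An26}; what we contribute is the proof. Several of its ingredients have earlier sources, although we prove each in the form needed.

Lemma~\ref{lemfourier} is the iterated form of the layer decomposition of James~\cite[Thm.~9.11]{James84} and~\cite[Lemma~2]{An26}, an idea that goes back to Bernstein and Zelevinsky~\cite{BZ}. Over $\CC$ the dimensions of the eigenspaces were found by Zelevinsky~\cite[\S12]{Z}. Bounding $S^\lambda$ by an intersection of kernels is the method of James's Kernel Intersection Theorem~\cite[Thm.~15.19]{James84}, and our relations are flag versions of the Garnir relations on tabloids (compare~\cite[\S7.4]{Fulton}). Leading cells are used in~\cite{DJ,BDJL,Guo}, and Lyle~\cite{Lyle} showed that they are standard in the two-part case. The pigeonhole argument in Proposition~\ref{propkernel} is adapted from~\cite{An18}. The one-row case of Proposition~\ref{propx} is a known property of the Steinberg module; see~\cite{St} over $\CC$, and compare~\cite{Sz,Geck} for other fields. Finally, Proposition~\ref{proplead} takes the place of Andrews's three theorems on the layers. It shares with them the idea of bounding ranks on the support of $x_T$, and the factorization~\eqref{eqfactor} below.

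\medskip
\noindent\textbf{Organization.} Section~\ref{secback} fixes notation, and Section~\ref{secbasis} states the theorem and puts the basis in closed form. Sections~\ref{secfourier}--\ref{seclead} carry out the four steps of the proof, which are assembled in Section~\ref{secproof}. Section~\ref{secfurther} records some consequences and limitations.

\section{Background}\label{secback}

Throughout, $q$ is a power of a prime $p$, $\KK$ is a field containing a nontrivial $p$th root of unity, and $\theta\colon(\FF_q,+)\to\KK^\times$ is a nontrivial homomorphism. The order of any $p$-group is invertible in $\KK$. Let $V=\FF_q^n$ have standard basis $v_1,\dots,v_n$. We write $\langle\cA\rangle$ for the span of the $v_a$ with $a\in\cA$, and $V_m$ for the span of $v_1,\dots,v_m$. The group $\GL_m=\GL_m(\FF_q)$ is embedded in $G=\GL_n$ as the upper left block, $U_m$ is its upper unitriangular subgroup, and $U=U_n$. A permutation $w$ is identified with the matrix $v_a\mapsto v_{w(a)}$.

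\subsection{Partitions and tableaux}

Let $\lambda$ be a partition of $n$, with row lengths $\lambda_r$ and column lengths $\lambda'_c$. A \emph{tableau} $T$ of shape $\lambda$ is a filling of its diagram with $1,\dots,n$, each used once. (These are the coordinate tableaux of~\cite{An26}.) The entry $a$ lies in row $\row(a)$ and column $\col(a)$. We write $T_\lambda$ for the tableau numbered in order along the first row, then the second row, and so on.

A tableau is \emph{standard} if its rows and columns increase. An \emph{ascent} of a standard tableau is an $i$ with $\col(i)<\col(i+1)$. For $I\subseteq\{1,\dots,n-1\}$, let $\Std_I(\lambda)$ be the set of standard tableaux of shape $\lambda$ for which every $i\in I$ is an ascent.

\subsection{Flags and cells}

A \emph{flag} is a chain $F=(W_1,W_2,\dots)$ of subspaces $V=W_1\supseteq W_2\supseteq\cdots$ that is eventually $0$. Its \emph{type} is the sequence of dimensions of the quotients $W_c/W_{c+1}$. Let $M$ be the $\KK[G]$-module with a basis vector $[F]$ for each flag, and let $M^\lambda$ be the span of the flags of type $\lambda'$. The coefficient of $[F]$ in $z\in M$ is denoted $z(F)$.

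A word $t=(t_1,\dots,t_n)$ in the positive integers defines a flag $F_t$, with $W_c=\langle\{a:t_a\ge c\}\rangle$. The letter $c$ occurs $\dim W_c/W_{c+1}$ times in $t$, and
\begin{equation}\label{eqstab}
g\in G\ \text{fixes}\ F_t\quad\Longleftrightarrow\quad g_{ab}=0\ \text{whenever}\ t_a<t_b.
\end{equation}
For a tableau $T$ we write $F_T$ for the flag of the word $t_a=\col(a)$. Each $F_t$ of type $\lambda'$ is $F_T$ for exactly one tableau $T$ of shape $\lambda$ with increasing columns.

The Bruhat decomposition says that every flag lies in the orbit $UF_t$ for exactly one word $t$. These orbits are the \emph{cells}. We define the \emph{depth} of a flag by
\[
d(F)=\sum_{c\ge1}\ \sum_{m=1}^n\dim(W_c\cap V_m).
\]
It is constant on cells, because $U$ preserves each $V_m$.

For $I\subseteq\{1,\dots,n-1\}$ define a linear character of $U$ and its Fourier sum by
\[
\psi_I(u)=\theta\Bigl(\sum_{i\in I}u_{i,i+1}\Bigr),\qquad \Omega_I=\sum_{u\in U}\psi_I(u)^{-1}u.
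\]
For a $\KK[U]$-module $X$, let $X_I=\{z\in X:\ uz=\psi_I(u)z\text{ for all }u\in U\}$. Then $\Omega_IX\subseteq X_I$.

\begin{lemma}\label{lemcells}
Let $t$ be a word.
\begin{enumerate}
\item[(a)] If $z\in M_I$, then $z(uF_t)=\psi_I(u)^{-1}z(F_t)$ for $u\in U$, and $z(F_t)=0$ unless $t_i<t_{i+1}$ for all $i\in I$.
\item[(b)] If $t_i<t_{i+1}$ for all $i\in I$, then $\Omega_I[F_t]$ has a nonzero coefficient at $F_t$.
\end{enumerate}
\end{lemma}
\begin{proof}
By~\eqref{eqstab}, $\psi_I$ is trivial on the stabilizer of $F_t$ in $U$ if and only if $t_i<t_{i+1}$ for all $i\in I$. The formula in (a) is the eigenvector condition, and the rest of (a) follows by taking $u$ in the stabilizer. In (b) the coefficient is the order of the stabilizer, a power of $p$.
\end{proof}

\subsection{The Specht modules and the vectors \texorpdfstring{$x_T$}{xT}}

Let $T$ be a tableau of shape $\lambda$. Let $P(T)$ be the stabilizer of $F_T$ in $G$, and $R(T)$ the group of permutations preserving each row of $T$. Let $U(T)$, respectively $N(T)$, be the group of matrices with $1$'s on the diagonal whose other nonzero entries lie in positions $(a,b)$ with $\col(a)<\col(b)$, respectively $\row(a)<\row(b)$. Then $U(T)\cap P(T)=1$, and
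\begin{equation}\label{eqfactor}
H=(H\cap U(T))\,(H\cap P(T))\qquad\text{for }H=U\text{ and for }H=N(T).
\end{equation}
Indeed, by~\eqref{eqstab} each off-diagonal position of $H$ belongs to exactly one of the two factors, so their orders multiply to $|H|$.

The group $U(T)$ has the linear character $\psi_T(u)=\theta(\sum u_{ab})$, where the sum is over the pairs with $a$ immediately to the left of $b$ in $T$. Following~\cite{An18,An26}, put
\[
e_T=\sum_{u\in U(T)}\psi_T(u)^{-1}[uF_T],\qquad x_T=\sum_{w\in R(T)}\ \sum_{y\in N(T)}\sgn(w)\,[wyF_T].
\]
We have $we_T=e_{wT}$ and $wx_T=x_{wT}$ for every permutation $w$. The \emph{Specht module} is $S^\lambda=\KK[G]e_T\subseteq M^\lambda$, which does not depend on $T$. For $n=0$ we take $S^\emptyset=\KK$ and $x_{T_\emptyset}=1$.

\subsection{Notation for the basis}

For every $i\ge1$ and every nonzero row vector $\ell\in\FF_q^i$, fix any matrix $h_\ell\in\GL_i$ whose inverse has last row $\ell$. For $I=\{i_1>\dots>i_j\}$, let $R_I$ be the family of products $h_{\ell_1}\cdots h_{\ell_j}$, where $\ell_1,\dots,\ell_j$ run over the nonzero vectors of lengths $i_1,\dots,i_j$. In particular $R_\emptyset=\{1\}$.

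Now let $\nu\vdash m$, and let $\nu/\mu$ be a horizontal $k$-strip with $k\ge1$, so that $\mu\subset\nu$ is a partition and the $k$ remaining boxes lie in different columns. Put $J=\{m-k+1,\dots,m-1\}$.
\begin{itemize}
\item $R_k$ is the family $R_J$.
\item $Y_k$ is the group of matrices in $U_m$ whose upper left $(m-k)\times(m-k)$ block is the identity, and $\Omega_{Y_k}=\sum_{y\in Y_k}\psi_J(y)^{-1}y$.
\item $W(\nu,\mu)$ is the permutation taking $T_\nu$ to the tableau obtained from $T_\mu$ by writing $m-k+1,\dots,m$ in the strip from left to right.
\end{itemize}

\section{The basis}\label{secbasis}

\subsection{The theorem}

\begin{definition}[{\cite[Definition~1]{An26}}]
Let $B(\emptyset)=\{1\}$. For a nonempty partition $\nu$, let $B(\nu)$ be the family of products
\[
g\,\beta\,\Omega_{Y_k}\,W(\nu,\mu),
\]
where $k\ge1$, $\nu/\mu$ is a horizontal $k$-strip, $\beta\in B(\mu)$, and $g\in R_k$.
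\end{definition}

\begin{theorem}[Main theorem]\label{thmmain}
Let $q$ be any power of $p$, let $\KK$ be any field containing a nontrivial $p$th root of unity, and let $\lambda\vdash n$. For every choice of the matrices $h_\ell$, the family $(\beta x_{T_\lambda})_{\beta\in B(\lambda)}$ is a basis of $S^\lambda$. Consequently $\dim S^\lambda=|B(\lambda)|$.
\end{theorem}

The case $\KK=\CC$ is the main theorem of~\cite{An26}. We first remove the recursion from the statement.

\begin{lemma}[Closed form]\label{lemclosed}
Let $w_s$ be the permutation with $w_sT_\lambda=s$. Then $B(\lambda)$ is the family of elements $g\,\Omega_Iw_s$, indexed by $I\subseteq\{1,\dots,n-1\}$, $s\in\Std_I(\lambda)$, and $g\in R_I$. Hence the vectors of Theorem~\ref{thmmain} are the vectors $g\,\Omega_Ix_s$.
\end{lemma}
\begin{proof}
The case $n=0$ is trivial. By induction, the members of $B(\lambda)$ are the products
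\[
g_0\,(g'\,\Omega_{I'}w_{s'})\,\Omega_{Y_k}W(\lambda,\mu),\qquad g_0\in R_k,\quad g'\in R_{I'},\quad s'\in\Std_{I'}(\mu),
\]
where $\Omega_{I'}$ is a sum over $U_{n-k}$. Put $I=I'\cup\{n-k+1,\dots,n-1\}$, and let $s$ be obtained from $s'$ by writing $n-k+1,\dots,n$ in the strip from left to right. Then $s\in\Std_I(\lambda)$ and $w_{s'}W(\lambda,\mu)=w_s$. Conjugation by $\GL_{n-k}$ preserves $Y_k$ and does not change the lower right $k\times k$ block, so $w_{s'}$ commutes with $\Omega_{Y_k}$. Since $U=U_{n-k}\ltimes Y_k$, we have $\Omega_{I'}\Omega_{Y_k}=\Omega_I$. The product is therefore $g_0g'\,\Omega_Iw_s$, and $g_0g'$ runs over $R_I$.

Each pair $(I,s)$ with $s\in\Std_I(\lambda)$ arises exactly once. Indeed, $k$ must be the least positive integer with $n-k\notin I$. For this $k$ the entries $n-k+1,\dots,n$ of $s$ lie in strictly increasing columns, so they fill a horizontal strip from left to right.
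\end{proof}

\begin{example}
For $\lambda=(2,1)$ a flag of type $\lambda'$ is a line in $\FF_q^3$. Write $[v]$ for the line through $v$. The three cells, in order of increasing depth, contain $[v_3]$, $[v_2]$, and $[v_1]$. The standard tableaux are $s=13/2$, with ascent $2$, and $s'=12/3$, with ascent $1$. We have $x_s=q^2([v_3]-[v_1])$ and $x_{s'}=q^2([v_2]-[v_1])$. The theorem gives the basis
\[
\Omega_\emptyset x_s,\qquad h_\ell\,\Omega_{\{2\}}x_s\ \ (0\ne\ell\in\FF_q^2),\qquad \Omega_\emptyset x_{s'},\qquad h_\ell\,\Omega_{\{1\}}x_{s'}\ \ (0\ne\ell\in\FF_q).
\]
The third cell belongs to a nonstandard tableau. It is the single point $[v_1]$, and the coefficient of an element of $S^\lambda$ there is determined by the others, since the coefficients sum to $0$. This is the simplest instance of the Garnir relations below.
\end{example}

\subsection{Outline of the proof}

There are four steps.
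\begin{enumerate}
\item (Section~\ref{secfourier}) Any $G$-module $X$ is the direct sum of the spaces $gX_I$, $g\in R_I$.
\item (Section~\ref{secgarnir}) The Garnir relations give $\dim S^\lambda_I\le|\Std_I(\lambda)|$.
\item (Section~\ref{secx}) The vectors $x_T$ lie in $S^\lambda$.
\item (Section~\ref{seclead}) The leading term of $\Omega_Ix_s$ lies on the cell of $F_s$.
\end{enumerate}

\section{Modules of the mirabolic subgroup}\label{secfourier}

Let $P_n\subseteq\GL_n$ be the group of matrices with last row $(0,\dots,0,1)$.

\begin{lemma}\label{lemfourier}
If $X$ is a $\KK[P_n]$-module, then $X=\bigoplus_I\bigoplus_{g\in R_I}gX_I$ as a vector space, where $I$ runs over the subsets of $\{1,\dots,n-1\}$.
\end{lemma}
\begin{proof}
We argue by induction, the case $n=1$ being trivial. The matrices $\tau_a=\left(\begin{smallmatrix}1&a\\0&1\end{smallmatrix}\right)$, $a\in\FF_q^{n-1}$, form an elementary abelian $p$-group. So $X$ is the direct sum of the spaces
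\[
X(\ell)=\{z\in X:\ \tau_az=\theta(\ell a)z\text{ for all }a\},
\]
where $\ell$ runs over the row vectors of length $n-1$. For $h\in\GL_{n-1}$ we have $h\tau_ah^{-1}=\tau_{ha}$, and hence $hX(\ell)=X(\ell h^{-1})$. With $\epsilon=(0,\dots,0,1)$ this gives
\[
X=X(0)\oplus\bigoplus_{\ell\ne0}h_\ell X(\epsilon),
\]
and shows that $X(0)$ and $X(\epsilon)$ are $P_{n-1}$-modules. The group $U$ is generated by $U_{n-1}$ and the $\tau_a$. So for $J\subseteq\{1,\dots,n-2\}$ their eigenspaces for $U_{n-1}$ are $X(0)_J=X_J$ and $X(\epsilon)_J=X_{J\cup\{n-1\}}$. Now apply the induction hypothesis to $X(0)$ and $X(\epsilon)$.
\end{proof}

\section{The Garnir relations}\label{secgarnir}

For $1\le c<\lambda_1$ define a $G$-map $\partial_c\colon M^\lambda\to M$ by
\[
\partial_c[(W_1,W_2,\dots)]=\sum_{D,C}\,[(W_1,\dots,W_c,D,C,W_{c+2},\dots)],
\]
summing over the subspaces with $W_c\supseteq D\supseteq W_{c+1}\supseteq C\supseteq W_{c+2}$ and $\dim D/C=\lambda'_c+1$. Let $K^\lambda\subseteq M^\lambda$ be the intersection of the kernels of the $\partial_c$. Thus, for any flag of type $\lambda'$ and any such $D$ and $C$, each $z\in K^\lambda$ satisfies the \emph{Garnir relation}
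\begin{equation}\label{eqgarnir}
\sum_{\substack{D\supseteq W\supseteq C\\ \dim W=\dim W_{c+1}}}z(W_1,\dots,W_c,W,W_{c+2},\dots)=0.
\end{equation}

\begin{proposition}\label{propkernel}
$S^\lambda\subseteq K^\lambda$.
\end{proposition}
\begin{proof}
Let $T$ be numbered in order down the first column, then the second column, and so on. We must show that $z=\partial_ce_T$ is zero. Note that $yz=\psi_T(y)z$ for $y\in U(T)$.

Suppose that $z(uF_t)\ne0$, with $u\in U$. By the definition of $\partial_c$, the $c$ letters $1,\dots,c-1,c+1$ occur in $t$ a total of $\lambda'_1+\dots+\lambda'_c+1$ times. If $a\mapsto t_a$ were strictly increasing along each row of $T$, they would occur at most $\sum_r\min(\lambda_r,c)=\lambda'_1+\dots+\lambda'_c$ times. So there are entries $a$ and $b$, with $a$ immediately to the left of $b$, such that $t_a\ge t_b$.

Let $E_{ab}$ be the matrix unit, and choose $\xi\in\FF_q$ with $\theta(\xi)\ne1$. By~\eqref{eqstab}, $y=1+\xi uE_{ab}u^{-1}$ fixes $uF_t$. The matrix $uE_{ab}u^{-1}$ has entry $1$ at $(a,b)$, and its nonzero entries lie in positions $(a',b')$ with $a'\le a$ and $b'\ge b$. By the numbering of $T$, all these positions have $\col(a')<\col(b')$, and $(a,b)$ is the only one in which $a'$ is immediately to the left of $b'$. Hence $y\in U(T)$ and $\psi_T(y)=\theta(\xi)$. Comparing coefficients of $uF_t$ in $yz=\theta(\xi)z$ gives $z(uF_t)=0$, a contradiction.
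\end{proof}

\begin{proposition}[Upper bound]\label{propupper}
$\dim K^\lambda_I\le|\Std_I(\lambda)|$ for every $I$.
\end{proposition}
\begin{proof}
It is enough to show that a nonzero $z\in K^\lambda_I$ has $z(F_T)\ne0$ for some $T\in\Std_I(\lambda)$. Choose a flag of least depth in the support of $z$. By Lemma~\ref{lemcells}(a) we may take it to be $F_T=(W_1,W_2,\dots)$, where $T$ has increasing columns and $\col(i)<\col(i+1)$ for $i\in I$. We claim that the rows of $T$ increase.

If they do not, the entry in some box $(r,c)$ exceeds the entry $b$ in the box $(r,c+1)$. Let $\cA$ be the set of entries of column $c$ in rows $\ge r$, and $\cB$ the set of entries of column $c+1$ in rows $\le r$. Then $|\cA\cup\cB|=\lambda'_c+1$ and $\max\cB=b<\min\cA$. Apply~\eqref{eqgarnir} with
\[
C=\langle\{a:\ \col(a)>c,\ a\notin\cB\}\rangle,\qquad D=C\oplus\langle\cA\cup\cB\rangle.
\]
The sum runs over the spaces $W=C\oplus Z$ with $Z\subseteq\langle\cA\cup\cB\rangle$ and $\dim Z=|\cB|$, and $Z=\langle\cB\rangle$ gives the term $z(F_T)$. Since $C$ and $Z$ involve disjoint sets of coordinates, $W\cap V_m=(C\cap V_m)\oplus(Z\cap V_m)$. Moreover
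\[
\dim(Z\cap V_m)\le\dim(\langle\cB\rangle\cap V_m).
\]
For $m\le b$ this holds because $Z\cap V_m\subseteq\langle\cB\rangle$, and for $m\ge b$ because the right side is $\dim Z$. At $m=b$ the inequality is strict unless $Z=\langle\cB\rangle$. So every flag in the sum other than $F_T$ has smaller depth than $F_T$, and $z$ vanishes on it. The relation now reads $z(F_T)=0$, a contradiction.
\end{proof}

\section{The vector \texorpdfstring{$x_T$}{xT}}\label{secx}

\begin{lemma}\label{lemnonzero}
Suppose that the pairs $(a,b)$ with $a<b$ and $a$ immediately to the left of $b$ in $T$ are exactly the pairs $(i,i+1)$, $i\in I$. Then $\Omega_Ie_T\ne0$.
\end{lemma}
\begin{proof}
By hypothesis $\psi_I$ agrees with $\psi_T$ on $U\cap U(T)$ and is trivial on $U\cap P(T)$. So~\eqref{eqfactor} gives $e_T(uF_T)=\psi_I(u)^{-1}$ for all $u\in U$. The coefficient of $[F_T]$ in $\Omega_Ie_T$ is therefore $\sum_{u\in U}\psi_I(u)\,e_T(uF_T)=|U|\ne0$.
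\end{proof}

\begin{proposition}\label{propx}
$x_T\in S^\lambda$ for every tableau $T$ of shape $\lambda$.
\end{proposition}
\begin{proof}
\emph{Step 1: one row.} Let $\lambda=(n)$. Given $I$, cut the sequence $1,\dots,n$ after each $i\notin I$, and write the pieces in reverse order. Lemma~\ref{lemnonzero} applies to the resulting tableau, so $S^\lambda_I\ne0$. On the other hand $S^\lambda_I\subseteq K^\lambda_I$ and $\dim K^\lambda_I\le1$, by Propositions~\ref{propkernel} and~\ref{propupper}. Thus $S^\lambda_I=K^\lambda_I$ for all $I$, and $S^\lambda=K^\lambda$ by Lemma~\ref{lemfourier}.

In this case $x_T=\sum_w\sgn(w)[wF_T]$, and $\partial_c$ forgets $W_{c+1}$, since necessarily $D=W_c$ and $C=W_{c+2}$. If $\sigma$ exchanges the entries in columns $c$ and $c+1$, the terms of $\partial_cx_T$ for $w$ and $w\sigma$ cancel. Hence $x_T\in K^\lambda=S^\lambda$.

\emph{Step 2: an eigenvector in $S^\lambda$.} For general $\lambda$ we may assume that $T=T_\lambda$. Let $I$ be the set of $i$ that lie in the same row as $i+1$. Suppose that $F_t$ has type $\lambda'$ and $t_i<t_{i+1}$ for $i\in I$. Then $t_a\ge\col(a)$ for all $a$. Since $\sum_at_a=\sum_a\col(a)$, we get $F_t=F_T$. By Lemma~\ref{lemcells}, $M^\lambda_I$ is the line spanned by $\Omega_I[F_T]$. This line contains $\Omega_Ie_T$, which is nonzero by Lemma~\ref{lemnonzero}. So $\Omega_I[F_T]\in S^\lambda$.

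\emph{Step 3: the rows one at a time.} Let $L=\prod_r\GL_{\lambda_r}$ be the block diagonal subgroup, and let $B_L=L\cap P(T)$ be its subgroup of lower triangular matrices. Then $\KK[L/B_L]=\bigotimes_rM^{(\lambda_r)}$. By Step~1, in each factor $x_{T_{(\lambda_r)}}$ lies in the submodule generated by $e_{T_{(\lambda_r)}}$. Taking the tensor product, we find $\gamma\in\KK[L]$ with
\[
\sum_{w\in R(T)}\sgn(w)\,wB_L=\gamma\sum_{u\in U\cap L}\psi_I(u)^{-1}\,uB_L.
\]
The group $B_L$ fixes $F_T$ and normalizes $N(T)$, so $lB_L\mapsto\sum_{y\in N(T)}[lyF_T]$ defines an $L$-map $\KK[L/B_L]\to M^\lambda$. Apply it to the displayed equation. Since $U=(U\cap L)\ltimes N(T)$ and $\psi_I$ is trivial on $N(T)$, the result is $x_T=\gamma\,\Omega_I[F_T]$. This lies in $S^\lambda$ by Step~2.
\end{proof}

\section{The leading term}\label{seclead}

\begin{proposition}\label{proplead}
If $s$ is a standard tableau, then for every $I$
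\[
\Omega_Ix_s=|N(s)|\,\Omega_I[F_s]+\bigl(\text{a combination of flags of depth greater than }d(F_s)\bigr).
\]
\end{proposition}
\begin{proof}
We treat separately the terms $[wyF_s]$ of $x_s$ with $w=1$ and with $w\ne1$.

\emph{The terms with $w=1$.} By~\eqref{eqfactor} we have $yF_s=uF_s$ for some $u\in N(s)\cap U(s)$. If $u_{ab}\ne0$ and $a\ne b$, then $a$ is strictly above and strictly to the left of $b$. The entry in the row of $a$ and the column of $b$ lies strictly between $a$ and $b$, so $b\ge a+2$. Hence $u\in U$ and $\psi_I(u)=1$, and $\Omega_I[yF_s]=\Omega_I[F_s]$. These terms contribute $|N(s)|\,\Omega_I[F_s]$.

\emph{The terms with $w\ne1$.} Put $g=wy$ and $F_s=(W_1,W_2,\dots)$. As $U$ preserves depth, it suffices to prove that $d(gF_s)>d(F_s)$. Let $E_r$ be the span of the $v_a$ with $\row(a)\le r$. Then $g$ preserves each $E_r$, and it acts on $E_r/E_{r-1}$ as the permutation $w$.

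Fix $c\ge2$ and $m$, and let $r$ be the number of entries $\le m$ in column $c-1$. Put $X=W_c\cap E_r$ and $Z=V_m\cap E_r$. Since $s$ is standard, each entry in the first $r$ rows is at most $m$ or lies in a column $\ge c$, and each entry with both properties lies in the first $r$ rows. That is, $X+Z=E_r$ and $X\cap Z=W_c\cap V_m$. Because $gX\subseteq E_r$,
\begin{equation}\label{eqdim}
\dim(gW_c\cap V_m)\ \ge\ \dim(gX\cap Z)\ \ge\ \dim X+\dim Z-\dim E_r\ =\ \dim(W_c\cap V_m),
\end{equation}
and equality throughout requires $gX+Z=E_r$. Since $gW_1=W_1$, summing gives $d(gF_s)\ge d(F_s)$.

Suppose that the depths are equal, so that equality holds in~\eqref{eqdim} for all $c$ and $m$. Take any box $(r,c-1)$ of $s$, and let $m$ be its entry; this $r$ is the one defined above. Modulo $E_{r-1}$, the equation $gX+Z=E_r$ says that row $r$ is the union of its first $c-1$ entries and the images under $w$ of its other entries. So $w$ preserves the set of entries of row $r$ in columns $\ge c$. This holds for all $r$ and $c$, which forces $w=1$.
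\end{proof}

\section{The proof of the main theorem}\label{secproof}

\begin{proof}[Proof of Theorem~\ref{thmmain}]
The case $n=0$ is trivial, so let $n\ge1$ and fix $I$. By Proposition~\ref{propx}, the vectors $\Omega_Ix_s$, $s\in\Std_I(\lambda)$, lie in $S^\lambda_I$.

They are linearly independent. Given a nontrivial linear combination of them, choose $s$ with $d(F_s)$ least among the tableaux that occur. Distinct standard tableaux give distinct cells. So by Proposition~\ref{proplead} no other vector in the combination involves $[F_s]$, while $\Omega_Ix_s$ does, by Lemma~\ref{lemcells}(b). Hence the combination is nonzero.

By Propositions~\ref{propkernel} and~\ref{propupper}, $\dim S^\lambda_I\le\dim K^\lambda_I\le|\Std_I(\lambda)|$. These vectors are therefore a basis of $S^\lambda_I$. By Lemma~\ref{lemfourier}, the vectors $g\,\Omega_Ix_s$, for all $I$, $s\in\Std_I(\lambda)$, and $g\in R_I$, are a basis of $S^\lambda$. By Lemma~\ref{lemclosed} this is the family $(\beta x_{T_\lambda})_{\beta\in B(\lambda)}$.
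\end{proof}

\section{Consequences and limitations}\label{secfurther}

\begin{itemize}
\item \emph{Kernel intersection.} The last proof shows that $S^\lambda_I=K^\lambda_I$ for all $I$, so $S^\lambda=K^\lambda$ by Lemma~\ref{lemfourier}. The relations~\eqref{eqgarnir} thus cut out the Specht module over every $\KK$, which is a form of James's Kernel Intersection Theorem.
\item \emph{Grouping by standard tableaux.} If $A(s)$ is the set of ascents of $s$, then $s$ accounts for
\[
\sum_{I\subseteq A(s)}\ \prod_{i\in I}(q^i-1)=\prod_{i\in A(s)}q^i
\]
basis vectors. This recovers~\cite[Proposition~3]{An26}, and it shows that $\dim S^\lambda$ does not depend on $\KK$.
\item \emph{What is not addressed.} The proof bypasses the structure of the layers as $\GL_{n-k}$-modules, for which see~\cite{James84,An26}. Also, the matrices $g\in R_I$ need not preserve the cells, so Proposition~\ref{proplead} describes the leading term of $\Omega_Ix_s$ and not that of $g\,\Omega_Ix_s$. We therefore make no claim about the natural standard basis sought in~\cite{DJ}.
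\end{itemize}

\section*{Use of AI}
The proof and the text of this paper were produced by Claude (Anthropic).

\end{document}
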